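\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\sdet}{\mathrm{sdet}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\si}{\sigma}
\newcommand{\cR}{\check R}

\begin{document}

\title[Sklyanin minors via triangular quantum matrices]
{Minor identities for Sklyanin determinants via triangular quantum matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC (2020): Primary: 20G42; Secondary: 15A15, 15A23, 15A75}

\begin{abstract}
We give a simpler proof of the Jing--Zhang minor identities for Sklyanin
determinants and quantum Pfaffians on the quantum symmetric spaces of
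orthogonal and symplectic types. The generator matrix is factored as
$X=TJT^t$, with $J$ constant and $T$ an upper triangular quantum matrix.
Principal Sklyanin minors then become sums of squares of quantum minors of $T$
in the orthogonal case, and squares of sums up to a constant in the symplectic
case. The $q$-Jacobi and $q$-Cayley identities follow by taking complements in
these sums, and the $q$-Muir and $q$-Sylvester identities by deleting the last
rows and columns of $T$. The same factorization determines the centers and the
expressions in terms of quasideterminants.
\end{abstract}
\maketitle

\section{Introduction}

A basic device of classical invariant theory is to bring a generic object to
normal form. A generic symmetric or antisymmetric matrix can be written as
$TJT^t$, where $J$ is fixed and $T$ is triangular. The Cauchy--Binet formula
and the minor summation formula for Pfaffians \cite{IW} then turn questions
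about its minors into questions about the minors of $T$.

Noncommutative determinants of orthogonal and symplectic types, known as
Sklyanin determinants, are a main tool in the theory of twisted Yangians
\cite{MNO,M} and their $q$-analogs \cite{MRS}. They are constructed from a
reflection equation, and their identities are usually obtained by expanding
fused products of $R$-matrices.

For the quantum matrices of \cite{FRT}, the identities of Jacobi, Cayley, Muir
and Sylvester can be found in Krob and Leclerc \cite{KL}. Noumi \cite{No}
studied the quantum symmetric spaces through the matrices $TJT^t$. Jing and
Zhang \cite{JZ2} introduced the Sklyanin determinant of the generator matrix
$X$ of these spaces and showed that it is a multiple of $\det_q(T)^2$, which
answered a question of Noumi. They went on to prove the Jacobi identity
\begin{equation}\label{intro}
\sdet_{q^{-1}}(Y_{I^c})=\sdet_q(X_I)\,\sdet_q(X)^{-1},
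\end{equation}
where $Y$ is a diagonal conjugate of $X^{-1}$, and to derive the other three
identities and their Pfaffian versions. An affine version appears in
\cite{JZ3}, and Sklyanin minors have recently been used to construct Casimir
elements in \cite{BCT}.

The proof of \eqref{intro} in \cite{JZ2} relies on the explicit commutation
relations of the entries of $X$, on fused antisymmetrizers, on a comatrix of
auxiliary minors and on a crossing relation for the $R$-matrix. Sylvester's
theorem needs, in addition, a Jacobi identity for the auxiliary minors and an
explicit expansion of $\sdet_q(X)$ over the symmetric group. The purpose of
this paper is to replace all of these by the classical normal form argument.
For the four identities we take for granted only the constant Yang--Baxter
equation and the textbook facts on quantum matrices listed in Section 2.

In the first part of the paper we show that one may assume $X=TJT^t$ with $T$
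an upper triangular quantum matrix. In terms of the quantum minors $\xi^I_K$
of $T$ we obtain
\[
\text{Case (O):}\ \ \sdet_q(X_I)=\sum_K(\xi^I_K)^2,\qquad
\text{Case (Sp):}\ \ \Pf_q(X_I)=\sum_{K\ \text{paired}}\xi^I_K .
\]
In the second part we observe that $Y$ has the same form as $X$, with $T$
replaced by its cofactor matrix and $q$ by $q^{-1}$. Our main result, the
Jacobi identity of Theorem \ref{jacobi}, is then the substitution
$K\mapsto K^c$ in these sums. Cayley's identity is a corollary, and the
theorems of Muir and Sylvester are read off from the upper left corner of $T$.
Muir's law, and Jacobi's identity in the orthogonal case, come out for
nonprincipal minors as well.

Several ingredients are borrowed. The embedding into the full quantum matrix
algebra and the use of $q=1$ to prove injectivity are in
\cite[Thm.~2.2]{JZ2}, following \cite{No,MRS}. The top degree cases of
Propositions \ref{CB} and \ref{summation} are
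\cite[Props.~3.2 and 5.4]{JZ2}; see also \cite{No,MRS,JZ1}. We use the same
rearrangement and the same $2$-form in every degree. Lemma \ref{cofactor} is
the known Jacobi identity for quantum matrices \cite{KL}, and Proposition
\ref{fusion} is the usual fusion lemma; we prove both. Triangular
factorizations have been used for the untwisted reflection equation, under the
name of quantum Cholesky map \cite{DF,DM}, and for triangular solutions of the
present equation \cite{MRS,CS}.

The last section, which is not needed for the minor identities, recovers the
description of the centers and the quasideterminant formulas of \cite{JZ2}.
We do not revisit the explicit expansion of $\sdet_q(X)$ or the
Grassmann--Pl\"ucker relation of that paper.

\section{The quantum coordinate algebras}

All algebras are over $\mathbb C(q)$, with $q$ an indeterminate, and a bar
means that $q$ is replaced by $q^{-1}$. For $I\subset[N]=\{1,\dots,N\}$ we
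write $I^c$ for the complement, $\|I\|$ for the sum of the elements, and $X_I$
for the principal submatrix of $X$ indexed by $I$. Empty minors are equal to
$1$. Put $Q=\diag(-q,(-q)^2,\dots,(-q)^N)$.

Let $V$ have the basis $e_1,\dots,e_N$. The operator
\[
R=q\sum_i e_{ii}\ot e_{ii}+\sum_{i\ne j}e_{ii}\ot e_{jj}
+(q-q^{-1})\sum_{i>j}e_{ij}\ot e_{ji}
\]
on $V\ot V$ satisfies $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$. Let $P$ be the
flip and $\cR=PR$. Then $V\ot V=W^+\oplus W^-$, where $\cR$ acts as $q$ on
$W^+$ and as $-q^{-1}$ on $W^-$. The space $W^+$ is spanned by the
$e_i\ot e_i$ and the $w^+_{ij}$, and $W^-$ by the $w^-_{ij}$, where
\[
w^+_{ij}=q\,e_i\ot e_j+e_j\ot e_i,\qquad
w^-_{ij}=e_i\ot e_j-q\,e_j\ot e_i\qquad(i<j).
\]
The transpose $R^t$ of $R$ in the first factor commutes with $P$, and
\begin{equation}\label{Rt}
\begin{split}
R^t(e_i\ot e_j)&=e_i\ot e_j\qquad(i\neq j),\\
R^t(e_i\ot e_i)&=q\,e_i\ot e_i+(q-q^{-1})\sum_{l<i}e_l\ot e_l .
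\end{split}
\end{equation}

The quantum exterior algebra $\Lambda$ is the tensor algebra of $V$ modulo
$W^+$. The images $\eta_i$ of the $e_i$ satisfy $\eta_i^2=0$ and
$\eta_j\eta_i=-q\eta_i\eta_j$ for $i<j$, and the increasing products $\eta_I$
form a basis. A matrix on $V^{\ot m}$, with entries in any algebra, that
intertwines all the $\cR_{i,i+1}$ induces a matrix on $\Lambda^m$. This
construction respects products.

A possibly rectangular matrix $T=(t_{ij})$ is a \emph{$q$-matrix} if
$RT_1T_2=T_2T_1R$. This says that $T_1T_2$ intertwines $\cR$, that is, it
respects $W^+$ and $W^-$. Explicitly, for $i<j$ and $k<l$, the entries of each
row and each column satisfy the first line below, and
\begin{equation}\label{relations}
\begin{gathered}
t_{ik}t_{il}=qt_{il}t_{ik},\qquad t_{ik}t_{jk}=qt_{jk}t_{ik},\\
t_{il}t_{jk}=t_{jk}t_{il},\qquad
t_{ik}t_{jl}-t_{jl}t_{ik}=(q-q^{-1})t_{il}t_{jk}.
\end{gathered}
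\end{equation}
Submatrices, transposes and diagonal rescalings of $q$-matrices are
$q$-matrices. The entries of the matrix induced by $T_1\cdots T_m$ on
$\Lambda^m$ are the quantum minors $\xi^I_K=\xi^I_K(T)$. We use the following
standard facts \cite{FRT,NYM,PW}.
\begin{enumerate}
\item[(a)] $\xi^I_K=\sum_{\si\in\mathfrak S_m}(-q)^{l(\si)}
t_{i_1k_{\si(1)}}\cdots t_{i_mk_{\si(m)}}$, and $\xi^I_K(T^t)=\xi^K_I(T)$.
\item[(b)] If $T$ is square, then $\Delta=\det_q(T)$ commutes with the entries
of $T$, and $T$ is invertible when $\Delta$ is. The Laplace expansion reads
\[
\sum_K(-q)^{\|K\|-\|I\|}\,\xi^I_K\,\xi^{L^c}_{K^c}=\delta_{IL}\Delta .
\]
\item[(c)] The algebra $A_q(\mathrm{Mat}_N)$ defined by \eqref{relations} is
Noetherian, and the lexicographically ordered monomials form a basis of it.
\end{enumerate}

\begin{lemma}\label{cofactor}
Let $T$ be a square $q$-matrix with $\Delta$ invertible, and let $C$ have the
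entries $c_{ij}=\Delta^{-1}\xi^{\{i\}^c}_{\{j\}^c}$. Then $C$ is a
$q^{-1}$-matrix, and
\[
T^{-1}=QC^tQ^{-1},\qquad (T^t)^{-1}=QCQ^{-1},\qquad
\bar\xi^I_K(C)=\Delta^{-1}\xi^{I^c}_{K^c}(T).
\]
\end{lemma}

\begin{proof}
The first two formulas are (b) with $|I|=1$, for $T$ and for $T^t$. Put
$U=T^{-1}$. The matrix $U_m\cdots U_1$ is the inverse of $T_1\cdots T_m$. So
it commutes with the $\cR_{i,i+1}$ and induces the inverse of $(\xi^I_K)$,
whose $(K,I)$-entry is $(-q)^{\|K\|-\|I\|}\Delta^{-1}\xi^{I^c}_{K^c}$ by (b).
Now reverse the order of the tensor factors. This turns $U_m\cdots U_1$ into
$U_1\cdots U_m$, $W^\pm$ into $\overline W{}^\pm$, and $\eta_I$ into
$(-q)^{-m(m-1)/2}\bar\eta_I$. Hence $U$ is a $q^{-1}$-matrix, and the entries
just found are its minors. Passing to $C^t=Q^{-1}UQ$ removes the powers of
$-q$.
\end{proof}

We call a square matrix $X=(x_{ij})$ a \emph{$q$-reflection matrix} if
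$RX_1R^tX_2=X_2R^tX_1R$ and, for $i<j$ and all $k$,
\[
\text{Case (O):}\ \ x_{ij}=qx_{ji},\qquad\quad
\text{Case (Sp):}\ \ x_{kk}=0,\ \ x_{ji}=-qx_{ij}.
\]
Equivalently, $X_1R^tX_2$ commutes with $\cR$, and the tensor
$\sum x_{ij}\,e_i\ot e_j$ lies in $W^+$ in Case (O) and in $W^-$ in Case (Sp).
The algebra $A_q(X_N)$ is generated by the $x_{ij}$, $i,j\in[N]$, subject to
these relations. For now we allow odd $N$ in Case (Sp), since submatrices of
odd size will occur. Set
\[
\langle X\rangle_m=\langle X_1,\dots,X_m\rangle
=X_1R^t_{12}\cdots R^t_{1m}\langle X_2,\dots,X_m\rangle,
\qquad\langle X_m\rangle=X_m .
\]

\begin{lemma}\label{covariance}
Let $X$ be a $q$-reflection matrix and $T$ a $q$-matrix whose entries commute
with those of $X$. Then $TXT^t$ is a $q$-reflection matrix, and
\begin{equation}\label{cov}
\langle TXT^t\rangle_m=T_1\cdots T_m\,\langle X\rangle_m\,T_1^t\cdots T_m^t .
\end{equation}
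\end{lemma}

\begin{proof}
Transposing $RT_1T_2=T_2T_1R$ in the first factor gives
$T_1^tR^tT_2=T_2R^tT_1^t$. Therefore
\[
T_1^t\,R^t_{12}\cdots R^t_{1m}\,T_2\cdots T_m
=T_2\cdots T_m\,R^t_{12}\cdots R^t_{1m}\,T_1^t ,
\]
and \eqref{cov} follows by induction. For $m=2$ it shows that
$\langle TXT^t\rangle_2$ commutes with $\cR$. Finally, the tensor attached to
$TXT^t$ is $T_1T_2\sum x_{ij}\,e_i\ot e_j$, and $T_1T_2$ respects $W^\pm$.
\end{proof}

Let $J$ be the identity matrix in Case (O). In Case (Sp) let $J$ be block
diagonal with the blocks
$\left(\begin{smallmatrix}0&1\\-q&0\end{smallmatrix}\right)$, preceded by one
$1\times1$ zero block if $N$ is odd. We call the index set of a $2\times2$
block a \emph{pair}, and a union of pairs \emph{paired}. The size of $J$ will
be clear from the context.

\begin{lemma}\label{J}
The matrix $J$ is a $q$-reflection matrix.
\end{lemma}

\begin{proof}
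The symmetry relations are clear, so we check that $G=J_1R^tJ_2$ preserves
$W^\pm$. In Case (O) this is immediate from \eqref{Rt}. In Case (Sp), if
$\{i,j\}$ is not a pair, then $G(e_i\ot e_j)=Je_i\ot Je_j$. As $J$ only
permutes and rescales the basis vectors within each block, $G$ sends
$e_i\ot e_i$ and such $w^\pm_{ij}$ to multiples of vectors of the same kind.
If $\{i<j\}$ is a pair, let $v$ be $q-q^{-1}$ times the sum of the $w^-_{ab}$
over the earlier pairs $\{a<b\}$. By \eqref{Rt},
\begin{equation}\label{G}
\begin{split}
G(e_i\ot e_j)&=-q^2e_j\ot e_i+v,\\
G(e_j\ot e_i)&=-q^2e_i\ot e_j+(q^3-q)e_j\ot e_i-qv .
\end{split}
\end{equation}
Thus $Gw^+_{ij}=-qw^+_{ij}$ and $Gw^-_{ij}=q^3w^-_{ij}+(1+q^2)v$.
\end{proof}

Let $B_N$ be the quotient of $A_q(\mathrm{Mat}_N)$ by the $t_{ij}$ with $i>j$.
Reordering a monomial by \eqref{relations} never removes all of its factors
below the diagonal, because $t_{jk}$ is below the diagonal whenever $t_{ik}$
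or $t_{jl}$ is. So the ordered monomials in the $t_{ij}$, $i\le j$, form a
basis of $B_N$. The structure constants lie in $\mathbb C[q,q^{-1}]$ and
become those of a polynomial ring at $q=1$. In particular $B_N$ is a domain.
In $B_N$ the relations \eqref{relations} give
\begin{equation}\label{diagonal}
t_{kk}t_{ij}=q^{\delta_{ki}-\delta_{kj}}\,t_{ij}t_{kk},
\qquad \Delta=t_{11}\cdots t_{NN}.
\end{equation}

The following theorem is the quantum form of the Cholesky decomposition.

\begin{theorem}\label{cholesky}
The map $X\mapsto TJT^t$ embeds $A_q(X_N)$ into $B_N$, and hence also into
$A_q(\mathrm{Mat}_N)$.
\end{theorem}

\begin{proof}
The map is a homomorphism by Lemmas \ref{covariance} and \ref{J}, and it
doubles degrees. Let $r$ be the dimension of the space of forms of degree $d$
on the complex symmetric (resp. antisymmetric) $N\times N$ matrices. We use
twice that the rank of a matrix over $\mathbb C[q,q^{-1}]$ cannot increase on
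setting $q=1$.

At $q=1$ the defining relations say that the $x_{ij}$ commute and that
$X^t=\pm X$. So the degree $d$ component of $A_q(X_N)$ has dimension at most
$r$. On the other hand, at $q=1$ a generic symmetric (resp. antisymmetric)
matrix equals $TJT^t$ for an upper triangular $T$, by Gaussian elimination
from the lower right corner. So the images of the words of length $d$ span a
space of dimension $r$ at $q=1$, and of dimension at least $r$ over
$\mathbb C(q)$. The map is therefore injective in each degree.
\end{proof}

\section{The Sklyanin determinant}

Commuting the operators that act on disjoint tensor factors, we have
\begin{equation}\label{split}
\langle X\rangle_m=\langle X_1,\dots,X_k\rangle
\Bigl(\overrightarrow{\prod_{k<j\le m}}R^t_{1j}\cdots R^t_{kj}\Bigr)
\langle X_{k+1},\dots,X_m\rangle .
\end{equation}

\begin{proposition}\label{fusion}
If $X$ is a $q$-reflection matrix, then $\langle X\rangle_m$ commutes with all
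the $\cR_{i,i+1}$.
\end{proposition}

\begin{proof}
The Yang--Baxter equation, transposed in the first factor, says that
$\cR_{23}$ commutes with $R^t_{12}R^t_{13}$. For $i>1$ the claim follows from
this by induction on $m$. Since $R^t_{ab}=R^t_{ba}$, the same relation says
that $\cR_{12}$ commutes with $R^t_{1j}R^t_{2j}$. So for $i=1$ the claim
follows from \eqref{split} with $k=2$.
\end{proof}

The \emph{Sklyanin minors} $X^I_L$ are the entries of the matrix
$\Lambda^mX$ induced by $\langle X\rangle_m$ on $\Lambda^m$, and
$\sdet_q(X)=X^{[N]}_{[N]}$. This is the definition of \cite{JZ2}: the row of
the unnormalized $q$-antisymmetrizer indexed by an increasing sequence $I$
takes a tensor to the coefficient of $\eta_I$ in its image in $\Lambda$.

Passing to $\Lambda^m$ in \eqref{cov} gives a Cauchy--Binet formula.

\begin{proposition}\label{CB}
Under the assumptions of Lemma \ref{covariance},
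\[
(TXT^t)^I_L=\sum_{H,H'}\xi^I_H\,X^H_{H'}\,\xi^L_{H'} .
\]
\end{proposition}

Take for $T$ a set of rows of the identity matrix. We see that principal
submatrices of $X$ are $q$-reflection matrices, and that their Sklyanin minors
are the corresponding minors of $X$. In particular $\sdet_q(X_I)=X^I_I$.

It remains to evaluate minors of $J$. Let $\gamma_N$ be the Sklyanin
determinant of the $N\times N$ matrix $J$.

\begin{lemma}\label{minorsJ}
In Case (O), $J^I_L=\delta_{IL}$ and $\gamma_N=1$. In Case (Sp),
$\gamma_{2n}=q^{3n}$ and $\gamma_{2n+1}=0$. In both cases, if
$K=\{p+1,\dots,N\}$ is a union of blocks and $I,L\subset[p]$, then
\begin{equation}\label{blocks}
J^{I\cup K}_{L\cup K}=\gamma_{|K|}\,J^I_L .
\end{equation}
\end{lemma}

\begin{proof}
In Case (O), $\langle J\rangle_m$ fixes every tensor product of distinct basis
vectors, which proves all the claims. In Case (Sp), apply \eqref{split} with
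$k=|K|$ to the basis tensor with the indices $K$ followed by $L$. By
\eqref{Rt}, the last factor keeps the indices in its positions at most $p$, so
the middle factor acts as the identity. Hence
\[
(\Lambda J)(\eta_K\eta_L)=(\Lambda J)(\eta_K)\cdot(\Lambda J)(\eta_L),
\]
where the second factor involves only $\eta_1,\dots,\eta_p$. The coefficient
of $\eta_K\eta_I$ is $J^K_KJ^I_L$, and this is \eqref{blocks}. In particular
$\gamma_N=\gamma_2\gamma_{N-2}$. Finally $\gamma_1=0$, and $\gamma_2=q^3$ by
the first line of \eqref{G}.
\end{proof}

Proposition \ref{CB} and Lemma \ref{minorsJ} now give the following.

\begin{theorem}\label{square}
Let $T$ be any $N\times N$ $q$-matrix and $X=TJT^t$. Then
$\sdet_q(X)=\gamma_N\det_q(T)^2$. In Case (O) we have, more generally,
\begin{equation}\label{squares}
X^I_L=\sum_K\xi^I_K\,\xi^L_K .
\end{equation}
\end{theorem}

By Theorem \ref{cholesky} and (b), $\sdet_q(X)$ is central in $A_q(X_N)$. The
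matrices $J(a)$ of \cite{No,JZ2} are the matrices $UJU^t$ with $U$ constant,
diagonal and invertible. Replacing $T$ by $TU$ gives
$\sdet_q(TJ(a)T^t)=\gamma_N\det(U)^2\det_q(T)^2$, which is
\cite[Prop.~3.2]{JZ2}.

\section{Quantum Pfaffians}

This section concerns Case (Sp). Let $[m]_v=1+v+\dots+v^{m-1}$ and
$\kappa_m=(1+q^2)^m[m]_{q^4}!$. The quantum Pfaffian of a $2m\times2m$ matrix
is
\[
\Pf_q(X)=\kappa_m^{-1}\sum_{\si\in\mathfrak S_{2m}}(-q)^{l(\si)}
x_{\si(1)\si(2)}\cdots x_{\si(2m-1)\si(2m)} .
\]
Thus the form $\Omega=\sum x_{ij}\eta_i\eta_j$, in which the $\eta_i$ commute
with the coefficients, satisfies
$\Omega^m=\kappa_m\sum_{|I|=2m}\Pf_q(X_I)\eta_I$ for $X$ of any size.

\begin{proposition}\label{summation}
Let $T$ be any square $q$-matrix and $X=TJT^t$. For $|I|$ even,
\begin{equation}\label{sums}
\Pf_q(X_I)=\sum_{K\ \mathrm{paired}}\xi^I_K .
\end{equation}
\end{proposition}

\begin{proof}
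The elements $\theta_a=\sum_it_{ia}\eta_i$ satisfy the relations of $\Lambda$,
and their increasing products are $\theta_K=\sum_I\xi^I_K\eta_I$. We have
\[
\Omega=\sum_{a,b}J_{ab}\theta_a\theta_b=(1+q^2)\sum_k\omega_k,
\]
where $\omega_k=\theta_a\theta_{a+1}$ for the $k$th pair $\{a,a+1\}$. Since
$\omega_k^2=0$ and $\omega_l\omega_k=q^4\omega_k\omega_l$ for $k<l$, we get
$\Omega^m=\kappa_m\sum\theta_K$, summed over the paired sets $K$ of size $2m$.
Compare the coefficients of $\eta_I$.
\end{proof}

In particular $\Pf_q(TJT^t)=\det_q(T)$ for even $N$. Comparing this with
Theorem \ref{square} and using Theorem \ref{cholesky}, we obtain the following
identities in $A_q(X_N)$, and hence for every $q$-reflection matrix.

\begin{theorem}\label{pfsquare}
If $X$ has size $2n$, then $\sdet_q(X)=q^{3n}\Pf_q(X)^2$ and $\Pf_q(X)$
commutes with the entries of $X$. If $X$ has odd size, then $\sdet_q(X)=0$.
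\end{theorem}

\section{Minor identities for Sklyanin determinants and quantum Pfaffians}

From now on $N$ is even in Case (Sp), and we identify the generator matrix $X$
with $TJT^t$ over $B_N$. Put $D=\sdet_q(X)=\gamma_N\Delta^2$, so that
$A_q(X_N)[D^{-1}]\subset B_N[\Delta^{-1}]$. The following theorem contains the
Jacobi identities \cite[Thms.~4.4 and 6.1]{JZ2}.

\begin{theorem}[Jacobi's identity]\label{jacobi}
The matrix $X$ is invertible over $A_q(X_N)[D^{-1}]$, and $Y=Q^{-1}X^{-1}Q$ is
a $q^{-1}$-reflection matrix of the same type. For every $I\subset[N]$,
\begin{equation}\label{jac}
\sdet_{q^{-1}}(Y_{I^c})=\sdet_q(X_I)\,\sdet_q(X)^{-1}.
\end{equation}
Moreover, with the minors of $Y$ formed at $q^{-1}$,
\begin{align}
&\text{\rm Case (O):}&Y^{I^c}_{L^c}&=X^I_L\,\sdet_q(X)^{-1}
&&(|I|=|L|),\label{jacO}\\
&\text{\rm Case (Sp):}&\Pf_{q^{-1}}(Y_{I^c})&=\Pf_q(X_I)\,\Pf_q(X)^{-1}
&&(|I|\text{ even}).\label{jacSp}
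\end{align}
\end{theorem}

\begin{proof}
A check on one block shows that $Q^{-1}J^{-1}Q=\bar J$. So by Lemma
\ref{cofactor} we have, over $B_N[\Delta^{-1}]$,
\[
Y=Q^{-1}(T^t)^{-1}J^{-1}T^{-1}Q=C\bar JC^t .
\]
Since $C$ is a $q^{-1}$-matrix, $Y$ is a $q^{-1}$-reflection matrix, and
\eqref{squares} and \eqref{sums} apply to it. In Case (O) we get
\[
Y^{I^c}_{L^c}=\sum_K\bar\xi^{I^c}_{K^c}(C)\,\bar\xi^{L^c}_{K^c}(C)
=\Delta^{-2}\sum_K\xi^I_K\,\xi^L_K=D^{-1}X^I_L .
\]
In Case (Sp), a set is paired exactly when its complement is, so
\[
\Pf_{q^{-1}}(Y_{I^c})=\sum_{K\ \mathrm{paired}}\bar\xi^{I^c}_{K^c}(C)
=\Delta^{-1}\sum_{K\ \mathrm{paired}}\xi^I_K=\Pf_q(X)^{-1}\Pf_q(X_I).
\]
Now \eqref{jac} is \eqref{jacO} with $L=I$. In Case (Sp) we use Theorem
\ref{pfsquare}: for even $|I|$, \eqref{jac} is $q^{-3|I^c|/2}$ times the
square of \eqref{jacSp}, and for odd $|I|$ both of its sides vanish. Finally,
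\eqref{jacO} with $|I^c|=1$ and \eqref{jacSp} with $|I^c|=2$ show that the
entries of $Y$ lie in $A_q(X_N)[D^{-1}]$.
\end{proof}

As in \cite{JZ2}, Cayley's complementary identity follows at once.

\begin{corollary}[Cayley's identity]
Suppose that $\sum_ib_i\prod_{j=1}^{m_i}\sdet_q(X_{I_{ij}})=0$ in $A_q(X_N)$,
where $b_i\in\mathbb C(q)$. Then
\[
\sum_i\bar b_i\prod_{j=1}^{m_i}\sdet_q(X)^{-1}\sdet_q(X_{I_{ij}^c})=0 .
\]
In Case (Sp) the same holds with $\Pf_q$ in place of $\sdet_q$, for sets
$I_{ij}$ of even size.
\end{corollary}

\begin{proof}
Apply the ring homomorphism $q\mapsto q^{-1}$, $X\mapsto Y$, and use Theorem
\ref{jacobi}.
\end{proof}

For the theorems of Muir and Sylvester we use that $T$ is triangular. Let
$X=TJT^t$ have size $N+M$, with $M$ also even in Case (Sp), and let
$K=\{N+1,\dots,N+M\}$. Put
\[
Z=T_{[N]}\,J\,T_{[N]}^t,\qquad \tau=\prod_{k\in K}t_{kk}.
\]
Then $Z$ is an $N\times N$ $q$-reflection matrix. By \eqref{diagonal}, $\tau$
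commutes with the entries of $T_{[N]}$ and is invertible in
$B_{N+M}[\Delta^{-1}]$.

\begin{proposition}\label{corner}
For $I,L\subset[N]$ with $|I|=|L|$,
\[
X^{I\cup K}_{L\cup K}=\sdet_q(X_K)\,Z^I_L,\qquad
\sdet_q(X_K)=\gamma_M\tau^2 .
\]
In Case (Sp), for even $|I|$,
\[
\Pf_q(X_{I\cup K})=\Pf_q(X_K)\,\Pf_q(Z_I),\qquad \Pf_q(X_K)=\tau .
\]
\end{proposition}

\begin{proof}
The last $M$ rows of $T$ vanish outside the columns $K$. By (a), the only
minors with the rows $I\cup K$ that can be nonzero are therefore
$\xi^{I\cup K}_{H\cup K}=\xi^I_H\,\tau$ with $H\subset[N]$. Proposition
\ref{CB} and \eqref{blocks} give
\[
X^{I\cup K}_{L\cup K}
=\gamma_M\tau^2\sum_{H,H'\subset[N]}\xi^I_H\,J^H_{H'}\,\xi^L_{H'}
=\gamma_M\tau^2Z^I_L .
\]
Likewise \eqref{sums} gives $\Pf_q(X_{I\cup K})=\tau\,\Pf_q(Z_I)$. The case
$I=L=\emptyset$ identifies the factors.
\end{proof}

\begin{theorem}[Muir's law]
Suppose that $\sum_ib_i\prod_{j=1}^{m_i}X^{I_{ij}}_{L_{ij}}=0$ in $A_q(X_N)$,
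where $b_i\in\mathbb C(q)$. Then the generator matrix of $A_q(X_{N+M})$
satisfies
\[
\sum_ib_i\prod_{j=1}^{m_i}\sdet_q(X_K)^{-1}X^{I_{ij}\cup K}_{L_{ij}\cup K}=0 .
\]
In Case (Sp), an identity $\sum_ib_i\prod_j\Pf_q(X_{I_{ij}})=0$ likewise
implies that $\sum_ib_i\prod_j\Pf_q(X_K)^{-1}\Pf_q(X_{I_{ij}\cup K})=0$.
\end{theorem}

\begin{proof}
Evaluate the given identity at $Z$ and use Proposition \ref{corner}.
\end{proof}

The denominators commute with all the other factors, so they may be cleared to
give identities in $A_q(X_{N+M})$ itself.

\begin{theorem}[Sylvester's identity]
The assignment $x_{ij}\mapsto\tilde x_{ij}=X^{\{i\}\cup K}_{\{j\}\cup K}$
defines a homomorphism $A_q(X_N)\to A_q(X_{N+M})$, and
\[
\sdet_q(\tilde X)=\sdet_q(X_K)^{N-1}\,\sdet_q(X).
\]
In Case (Sp) with $N=2n$, the assignment
$x_{ij}\mapsto x'_{ij}=\Pf_q(X_{\{i,j\}\cup K})$, $i<j$, also defines a
homomorphism, and $\Pf_q(X')=\Pf_q(X_K)^{n-1}\,\Pf_q(X)$.
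\end{theorem}

\begin{proof}
By Proposition \ref{corner}, $\tilde X=dZ$, where $d=\sdet_q(X_K)$ commutes
with the entries of $Z$. The defining relations are homogeneous, so $\tilde X$
is a $q$-reflection matrix. Also
$\sdet_q(\tilde X)=d^N\sdet_q(Z)=d^{N-1}\sdet_q(X)$, by the same proposition
with $I=L=[N]$. The argument for $X'=\tau Z$ is identical.
\end{proof}

These statements correct evident misprints in \cite{JZ2}, namely in the
bordering indices of Theorems 4.7 and 4.9 and in the exponent of Theorem 6.4.

Muir's name is also attached to the trace identity \cite[Thm.~4.8]{JZ2}. It is
independent of the results above and needs only Proposition \ref{fusion} and
the characters of the Hecke algebra; compare the treatment of MacMahon's
theorem in \cite{HL}. Let $S_r$ and $A_r$ be the idempotent $q$-symmetrizer
and $q$-antisymmetrizer on the first $r$ factors of $V^{\ot k}$. A prime
indicates the same operators on the last factors.

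\begin{proposition}
For $k\ge1$,
\[
\sum_{r=0}^k(-1)^r\tr\bigl(S_rA'_{k-r}\langle X\rangle_k\bigr)
=\sum_{r=0}^k(-1)^r\tr\bigl(A_rS'_{k-r}\langle X\rangle_k\bigr)=0 .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{fusion}, $h\mapsto\tr(h\langle X\rangle_k)$ is a trace on
the Hecke algebra, which acts through the $\cR_{i,i+1}$. Over $\mathbb C(q)$
this algebra is split semisimple and has the branching rules of
$\mathfrak S_k$. So the trace is a combination of the irreducible characters
$\chi^\lambda$, and $\chi^\lambda(S_rA'_{k-r})$ is the coefficient of the
Schur function $s_\lambda$ in the product $h_re_{k-r}$ of a complete and an
elementary symmetric function. Now use $\sum_r(-1)^rh_re_{k-r}=0$. The second
sum is treated in the same way.
\end{proof}

\section{Centers and quasideterminants}

The triangular form also gives a short proof of
\cite[Thms.~3.8 and 5.3]{JZ2}.

\begin{theorem}
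The center of $A_q(X_N)$ is the polynomial ring in $\sdet_q(X)$ in Case (O),
and in $\Pf_q(X)$ in Case (Sp).
\end{theorem}

\begin{proof}
Number the blocks of $J$ by $1,\dots,r$, and let $b(i)$ be the block
containing $i$. Put $u_k=t_{kk}^2$ and $\rho=q^2$ in Case (O), and
$u_k=t_{2k-1,2k-1}t_{2k,2k}$ and $\rho=q$ in Case (Sp). The $u_k$ commute and
are algebraically independent, and the proposed generator is the central
element $u_1\cdots u_r$. Grade $B_N$ by $\deg t_{ij}=b(j)-b(i)\ge0$.

Each product $u_k\cdots u_r$ lies in $A_q(X_N)$ by Proposition \ref{corner},
and hence so does $g=\prod_ku_k^k$. By \eqref{diagonal},
$gf=\rho^{-\deg f}fg$ for homogeneous $f$. Therefore a central element $c$ of
$A_q(X_N)$ has degree $0$. Projection to degree $0$ is a homomorphism, and it
sends $X$ to the matrix $J$ with its $k$th block multiplied by $u_k$. So
$c=\sum c_\alpha u^\alpha$ is a polynomial in the $u_k$.

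If $b(i)=k<r$, then $x_{iN}$ equals $t_{iN}t_{NN}$ in Case (O) and
$t_{i,N-1}t_{NN}$ in Case (Sp). Hence
$u^\alpha x_{iN}=\rho^{\alpha_k-\alpha_r}x_{iN}u^\alpha$. As $B_N$ is a
domain, $c_\alpha\neq0$ forces $\alpha_1=\dots=\alpha_r$.
\end{proof}

Finally, consider the quasideterminants $|X|_{ij}=((X^{-1})_{ji})^{-1}$ of
\cite{GR}. We work in the division ring of fractions of the Noetherian domain
$B_N$. The minors inverted below are nonzero, as one sees at $q=1$. The
following formulas \cite[Thms.~7.1 and 7.2]{JZ2} are analogs of a formula of
\cite{KL}.

\begin{theorem}
Let $\si\in\mathfrak S_N$ and $H_k=\{\si_1,\dots,\si_k\}$. In Case (O),
\[
\sdet_q(X)=\prod_{k=1}^N|X_{H_k}|_{\si_k\si_k}.
\]
In Case (Sp), suppose that $\si_{2k-1}<\si_{2k}$ for all $k$, and let $\nu_k$
be the number of elements of $H_{2k}$ strictly between these two. Then
\[
\Pf_q(X)=\prod_{k=1}^{N/2}(-q)^{\nu_k}|X_{H_{2k}}|_{\si_{2k-1}\si_{2k}}.
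\]
In both cases the factors commute.
\end{theorem}

\begin{proof}
Apply Theorem \ref{jacobi} to $X_{H_k}$ with $I^c=\{\si_k\}$, and to
$X_{H_{2k}}$ with $I^c=\{\si_{2k-1},\si_{2k}\}$. Using $X^{-1}=QYQ^{-1}$, and
$y_{ji}=-q^{-1}y_{ij}$ for $i<j$ in Case (Sp), we find that the $k$th factor is
\[
\sdet_q(X_{H_k})\,\sdet_q(X_{H_{k-1}})^{-1},\qquad\text{resp.}\qquad
\Pf_q(X_{H_{2k}})\,\Pf_q(X_{H_{2k-2}})^{-1}.
\]
These nested minors commute, since each commutes with the entries of its own
submatrix. The products telescope.
\end{proof}

\end{document}
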